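\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}[1]{\vskip2mm\noindent{\bf Proof of #1.}}

\begin{document}
\title[Generalized KdV equation in the whole short range]
{On scale critical well-posedness and scattering\\
for generalized Korteweg-de Vries equation\\
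in the whole short range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Korteweg-de Vries equation with a homogeneous nonlinearity of any degree $3<\alpha<5$. We prove local well-posedness, and small data global well-posedness and scattering, in the scale critical weighted $L^2$ space. For the even nonlinearity $|u|^\alpha$ we prove the same results in the scale critical Sobolev space, whose order is negative. This was known only for $\alpha=4$. If the nonlinearity is not even, the flow is not uniformly continuous in that Sobolev space. The main tool is a global estimate for non-polynomial nonlinearities below $L^2$, which is obtained by comparing a solution locally with plane waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gKdV}
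\left\{
\begin{array}{ll}
\pt_tu+\pt_x^3u=\pt_xG(u), & t,x\in\R,\\[1mm]
u(0,x)=u_0(x), & x\in\R,
\end{array}
\right.
\qquad G(u)=\mu|u|^{\alpha-1}u+\nu|u|^\alpha .
\end{equation}
Here $u$ is real valued, $\alpha>1$, and $(\mu,\nu)\in\R^2\setminus\{0\}$. Every positively homogeneous function of degree $\alpha$ is of this form. The nonlinearity is odd if $\nu=0$, as in the modified KdV equation. It is even if $\mu=0$, as in the KdV and the quartic KdV equations.

The group of scalings
\begin{equation}\label{scal}
(S_su)(t,x)=e^{\frac{2s}{\alpha-1}}u(e^{3s}t,e^sx),\qquad s\in\R,
\end{equation}
maps solutions to solutions. It acts on the data by $(D_sf)(x)=e^{\frac{2s}{\alpha-1}}f(e^sx)$. Put
\[
s_\alpha=\frac12-\frac2{\alpha-1},\qquad \sigma=-s_\alpha .
\]
Among the scale critical spaces, that is, those on which $D_s$ is isometric, are the Sobolev space $\dot H^{s_\alpha}$, the weighted space $\dot H^{0,\sigma}=L^2(\R,|x|^{2\sigma}dx)$, and the space $\hat L^{(\alpha-1)/2}$, where $\|f\|_{\hat L^r}=\|\hat f\|_{L^{r'}}$. Our aim is a well-posedness and scattering theory in scale critical spaces for
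\[
3<\alpha<5,\qquad\text{that is,}\qquad 0<\sigma<\tfrac12 .
\]
These are all the mass-subcritical powers of short range. For the modified KdV equation ($\alpha=3$), small solutions already need a logarithmic phase correction \cite{HN2}.

Let us review what is known in scale critical spaces. For $\alpha\ge5$, small data in $\dot H^{s_\alpha}$ scatter by the work of Kenig-Ponce-Vega \cite{KPV} and, for non-integer powers, Strunk \cite{St}. For $\alpha<5$ the exponent $s_\alpha$ is negative. Tao \cite{T} reached it for $G(u)=u^4$, after the subcritical result of Gr\"unrock \cite{G}; see also Koch-Marzuola \cite{KM}. These proofs rely on the multilinear structure of $u^4$. Masaki-Segata \cite{MS1} recorded the problem in $\dot H^{s_\alpha}$ for the other powers $\alpha<5$ as open. They worked in $\hat L^{(\alpha-1)/2}$ instead, and obtained well-posedness and small data scattering for $21/5<\alpha<23/3$.

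Smaller powers have been treated for data with additional regularity and decay; see for instance Christ-Weinstein \cite{CW}. For odd $G$ and every $\alpha>3$, Hayashi-Naumkin \cite{HN1} proved that small data in the weighted Sobolev space $H^{1,1}$ scatter in $L^2$. Segata \cite{Se} recently relaxed the assumption to smallness in $H^1\cap H^{0,1}$, where $H^{0,1}=L^2(\R,\langle x\rangle^2dx)$. In these two results the asymptotic state lies in a larger class than the data. Scattering within $H^1\cap H^{0,1}$ was obtained in \cite{MS2}, again above the power $21/5$. As pointed out in \cite{Se}, for the remaining powers no scattering result for odd $G$ was known in which the data and the asymptotic state belong to the same class, whether scale critical or not.

\subsection{Well-posedness and scattering}

We begin with the spaces in which we solve \eqref{gKdV}. We call $e^{t\pt_x^3}u(t)$ the \emph{profile} of $u$, and write $u_N$, $N\in2^\Z$, for the Littlewood-Paley pieces of $u$ in $x$.

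\begin{definition}
For a Hilbert space $H$, let $V^p(H)$ be the space of right continuous $f:\R\to H$ such that
\[
\|f\|_{V^p(H)}=\sup_t\|f(t)\|_H+\sup_{t_0<\dots<t_n}\Big(\sum_{j=1}^n\|f(t_j)-f(t_{j-1})\|_H^p\Big)^{1/p}<\infty .
\]
Put $\|u\|_V=\|e^{t\pt_x^3}u(t)\|_{V^2(L^2)}$. The spaces $X$ and $Y$ consist of the real valued $u\in C(\R;\dot H^{s_\alpha})$ for which, respectively,
\[
\|u\|_X^2=\sum_NN^{-2\sigma}\|u_N\|_V^2,\qquad
\|u\|_Y^2=\|u\|_X^2+\int_{-1}^1\|S_su-u\|_X^2\frac{ds}{|s|^{1+2\sigma}}
\]
is finite. For an interval $I$, $X(I)$ and $Y(I)$ are the spaces of restrictions to $I$, with the quotient norms.
\end{definition}

We shall see that $X\subset L^\alpha_{\rm loc}(\R^2)$, so the equation is understood in the sense of distributions. The first theorem applies to every $G$, in particular to $\pm|u|^{\alpha-1}u$.

\begin{theorem}[well-posedness and scattering in $\dot H^{0,\sigma}$]\label{thm:w}
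Let $3<\alpha<5$.

\noindent(i) For every $u_0\in\dot H^{0,\sigma}$ there are $T>0$ and a unique solution $u\in Y([-T,T])$ of \eqref{gKdV}. Its profile belongs to $C([-T,T];\dot H^{0,\sigma})$. The same $T$ serves for all data in a neighborhood of $u_0$, and the solution depends continuously on the data in these norms.

\noindent(ii) There is $\eps_0>0$ such that if $\|u_0\|_{\dot H^{0,\sigma}}\le\eps_0$, then the solution is global and
\[
\|u\|_Y+\sup_{t\in\R}\|e^{t\pt_x^3}u(t)\|_{\dot H^{0,\sigma}}\le C\|u_0\|_{\dot H^{0,\sigma}} .
\]
Moreover, there are $u_\pm\in\dot H^{0,\sigma}$, depending continuously on $u_0$, such that
\[
\lim_{t\to\pm\infty}\|e^{t\pt_x^3}u(t)-u_\pm\|_{\dot H^{0,\sigma}}=0 .
\]
\end{theorem}

For the even nonlinearity no decay of the data is needed.

\begin{theorem}[well-posedness and scattering in $\dot H^{s_\alpha}$]\label{thm:s}
Let $3<\alpha<5$ and $\mu=0$. Then both parts of Theorem \ref{thm:w} hold with $\dot H^{s_\alpha}$ and $X$ in place of $\dot H^{0,\sigma}$ and $Y$. The dependence on the data is Lipschitz continuous.
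\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:s} is unchanged if the $\ell^2$ sum in the norm of $X$ is replaced by an $\ell^r$ sum, $1\le r<\infty$. So the theorem also holds in $\dot B^{s_\alpha}_{2,r}$. For $r=\frac{\alpha-1}{\alpha-3}$ this space contains $\hat L^{(\alpha-1)/2}$ and $L^{(\alpha-1)/2}$; see \cite[Appendix B]{MS1}. Hence, if $\mu=0$, small data in either of these spaces give global solutions which scatter in $\dot B^{s_\alpha}_{2,r}$, for all $3<\alpha<5$.
\end{remark}

Both theorems come from one estimate for the form $\iint G'(u)vw\,dxdt$, Proposition \ref{tri}. Strichartz' estimates cannot bound this form, since $\alpha+1<6$. We use the following alternative near each point of space-time. If waves of different velocities are present, then bilinear estimates give a bound at the level of the fourth power, which is enough because $\alpha>3$. If not, then $(u,v,w)$ is close to a single plane wave, and the harmonics which the nonlinearity generates are explicit. The distance to plane waves is itself controlled by a bilinear estimate (Lemma \ref{plane}).

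Only one interaction escapes this argument, namely the resonance of a wave with itself. It vanishes when $G$ is even. In general it is bounded by a scale critical $L^{\alpha-1}_tL^\infty_x$ norm, and we show that this norm is controlled by the regularity of the orbit $s\mapsto S_su$ (Proposition \ref{emb}). That regularity is propagated by the Lipschitz estimate itself, since $u$ and $S_su$ solve the same equation. In particular we never commute a weight with the nonlinearity.

Several ingredients are borrowed. The spaces $V^p$ are used as in Koch-Tataru \cite{KT} and Hadac-Herr-Koch \cite{HHK}; they were applied to gKdV in \cite{KM,St}. The bilinear $L^2$ estimate is Gr\"unrock's \cite{G}. Tao \cite{T} observed that evenness is what makes the quartic equation tractable. The alternative described above is in the spirit of Bourgain-Guth \cite{BG}. Fourier series of homogeneous nonlinearities are used in \cite{MMi,Se}. The generator of \eqref{scal} is the main tool of \cite{HN1}, and the passage from a Lipschitz bound to fractional regularity is familiar from nonlinear interpolation \cite{Ta}. For the Schr\"odinger equation, small data scattering in the critical weighted space is due to Nakanishi-Ozawa \cite{NO}.

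\subsection{Necessity of the assumptions}

The condition $\mu=0$ in Theorem \ref{thm:s} cannot be removed. Recall that for $3<\alpha<5$ the problem \eqref{gKdV} is globally well-posed in $H^1$, and that mass and energy are conserved (see \cite{KPV}, and \cite[Remark 3]{MM} for non-polynomial $G$).

\begin{theorem}[failure of uniform continuity]\label{thm:ill}
Let $3<\alpha<5$, $\mu\ne0$ and $s_\alpha\le s<-s_\alpha/2$. Let $\mathcal H$ be $\dot H^s$ or $H^s$. There are $c,C>0$ with the following property. For each $0<r\le1$ one can find solutions $u_n,v_n$ with Schwartz data, and times $t_n\downarrow0$, such that
\[
\|u_n(0)\|_{\mathcal H}\le Cr,\qquad \|u_n(0)-v_n(0)\|_{\mathcal H}\to0,\qquad \|u_n(t_n)-v_n(t_n)\|_{\mathcal H}\ge cr .
\]
\end{theorem}

Thus, for $3<\alpha<5$, \emph{the equation \eqref{gKdV} has a locally uniformly continuous flow on $\dot H^{s_\alpha}$ if and only if $G$ is even}. We do not know whether a merely continuous flow exists when $\mu\neq0$. We also make no claim on the scattering of large solutions.

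It was conjectured in \cite[Remark 1.2]{Se} that small solutions scatter in $H^1\cap H^{0,1}$ for every $\alpha>3$. If scattering has its usual meaning, convergence of the profile, this is false for $\alpha\le7/2$. So the weight in Theorem \ref{thm:w} cannot be replaced by $\langle x\rangle$ in the whole range.

\begin{proposition}\label{prop:no}
Let $3<\alpha\le7/2$ and let $u$ be an $H^1$ solution of \eqref{gKdV}. If its profile belongs to $C([0,\infty);H^{0,1})$ and converges in $H^{0,1}$ as $t\to\infty$, then $\int u_0\,dx=0$.
\end{proposition}

Section 2 contains the linear estimates. Section 3 contains the estimates of the nonlinear term. The results stated above are proved in Section 4. Appendix A describes $\dot H^{0,\sigma}$ in terms of the scaling group.

We close with some notation. From now on $3<\alpha<5$, $g=G'$ and $\cL=\pt_t+\pt_x^3$. Note that $g\in C^2(\R)$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2_{t,x})$. Fix an even $\varphi\in C_0^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. The operator $P_{\le N}$ has symbol $\varphi(\xi/N)$, and
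\[
P_N=P_{\le N}-P_{\le N/2},\qquad u_N=P_Nu,\qquad u_{\le N}=P_{\le N}u .
\]
The letters $K,M,N$ denote dyadic numbers. We say that $u$ has \emph{frequencies in $[a,b]$} if its Fourier transform in $x$ is supported in $a\le|\xi|\le b$. The word \emph{spectrum} refers to the Fourier transform in $(t,x)$.

\section{Linear estimates for Airy equation}

For an interval $I$ we introduce the scale critical norm
\[
R_I(u)=\sup_KK^{\frac1{\alpha-1}}\|u_K\|_{L^{\alpha-1}_t(I;L^\infty_x)} .
\]
The goal of this section is the following embedding.

\begin{proposition}\label{emb}
Let $u\in Y$ and let $f$ be its profile. Then
\begin{equation}\label{eq:emb}
R_\R(u)+\sup_t\|f(t)\|_{\dot H^{0,\sigma}}\lesssim\|u\|_Y ,
\end{equation}
and $\sup_{|I|\le T}R_I(u)\to0$ as $T\to0$. Furthermore, $f$ is continuous in $\dot H^{0,\sigma}$ and has limits in that space as $t\to\pm\infty$.
\end{proposition}

We first prepare two lemmas, which are also used in Section 3. Observe that $\|\cdot\|_V$ is invariant under space-time translations and under $u\mapsto\lambda^{1/2}u(\lambda^3t,\lambda x)$. Bounded Fourier multipliers in $x$ are bounded on $V$. So is multiplication by a right continuous function $\eta(t)$ of bounded variation, with norm $\lesssim\|\eta\|_{BV}:=\sup|\eta|+\operatorname{Var}\eta$.

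\begin{lemma}[properties of $V^p$]\label{Vp}
(i) Let $2\le p<q<\infty$. Suppose that a linear or bilinear operator acting in $x$, when applied to free solutions, is bounded in $L^q_tL^r_x$ by the $L^2$ norms of the data. Then the same bound holds for general functions, with the $V^p(L^2)$ norms of their profiles.

\noindent(ii) Let $\beta\in\mathcal S(\R)$, $\int\beta=1$ and $\beta_\lambda=\lambda\beta(\lambda\,\cdot)$. Then
\[
\lambda^{1/2}\|f-\beta_\lambda*f\|_{L^2(\R;H)}+\lambda^{-1/2}\|(\beta_\lambda*f)'\|_{L^2(\R;H)}\lesssim\|f\|_{V^2(H)} .
\]

\noindent(iii) For real valued $F\in L^1_{\rm loc}(\R;L^2)$,
\[
\Big\|\int_0^te^{-(t-t')\pt_x^3}F(t')dt'\Big\|_V\lesssim\sup_w\Big|\iint Fw\,dxdt\Big| ,
\]
where $w$ is real valued, vanishes outside a bounded time interval, and $\|w\|_V\le1$.
\end{lemma}

\pf{Lemma \ref{Vp}}
By \cite[Section 2]{HHK}, any $f\in V^p(L^2)$ is a sum $\sum\lambda_nf_n$, where $\sum|\lambda_n|\lesssim\|f\|_{V^p}$ and $f_n=\sum_j\mathbf 1_{I_j}\phi_j$ is a step function with $\sum_j\|\phi_j\|_{L^2}^q\le1$. For step functions, (i) follows by adding the $q$-th powers of the free estimate.

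For $h>0$ we have
\[
\int_\R\|f(t+h)-f(t)\|^2dt=\int_0^h\sum_{n\in\Z}\|f(t+nh+h)-f(t+nh)\|^2dt\le h\|f\|_{V^2}^2 ,
\]
and (ii) follows from Minkowski's inequality.

Finally, by duality, $(\sum_j\|\int_{t_{j-1}}^{t_j}e^{t'\pt_x^3}Fdt'\|_{L^2}^2)^{1/2}=\iint Fw$ for some $w=\sum_j\mathbf 1_{[t_{j-1},t_j)}e^{-t\pt_x^3}\phi_j$ with $\sum\|\phi_j\|_{L^2}^2\le1$. Such a $w$ satisfies $\|w\|_V\le3$. This gives (iii). $\qed$

\begin{lemma}[Strichartz and bilinear estimates]\label{Str}
Let $0<a<b$ and $2<\rho<\infty$.

\noindent(i) For $6\le p\le\infty$ we have $\|u_N\|_p\lesssim N^{1/2-4/p}\|u_N\|_V$. Hence $\|u\|_p\lesssim\|u\|_V$ if $p>8$ and $u$ has frequencies in $[0,b]$.

\noindent(ii) If $u$ has frequencies in $[a,b]$ and $v$ in $[0,a/2]$, then $\|uv\|_\rho\lesssim\|u\|_V\|v\|_V$.

\noindent(iii) If $u,v$ have frequencies in $[0,b]$, then $\|u_{xx}v-uv_{xx}\|_\rho\lesssim\|u\|_V\|v\|_V$.

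\noindent(iv) Let $\Delta_hF(t,x)=F(t,x+h)-F(t,x)$ and $2<q\le3$. If $\hat u,\hat v$ are supported in $a\le\xi\le b$, then $\|\Delta_h(u\bar v)\|_q\lesssim|h|^{3/q-1}\|u\|_V\|v\|_V$.

\noindent(v) $X$ is continuously embedded in $L^\alpha_{\rm loc}(\R^2)$.
\end{lemma}

\pf{Lemma \ref{Str}}
The case $p=\infty$ of (i) is Bernstein's inequality. For the other estimates, Lemma \ref{Vp} (i) allows us to assume that $u,v$ are free solutions, with data $\phi,\psi$. Then (i) follows by interpolation with the $L^6$ Strichartz estimate \cite{KPV1}.

If $B_m$ is the bilinear multiplier with symbol $m(\xi,\eta)$, the change of variables $(\xi,\eta)\mapsto(\xi^3+\eta^3,\xi+\eta)$ and Plancherel's theorem give, as in \cite{G},
\[
\|B_m(u,v)\|_2^2\lesssim\iint\frac{|m(\xi,\eta)|^2}{|\xi^2-\eta^2|}|\hat\phi(\xi)|^2|\hat\psi(\eta)|^2d\xi d\eta .
\]
This proves (ii) and (iii) in $L^2$, and we interpolate with $L^\infty$. For (iv) we apply it to $u$ and $\bar v$. Here $|\xi^2-\eta^2|\ge2a|\xi+\eta|$ and $|e^{ih(\xi+\eta)}-1|^2\le2|h||\xi+\eta|$, which gives (iv) for $q=2$. The case $q=3$ follows from (i), and we interpolate.

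Lastly, Kato's smoothing estimate $\|u_N\|_{L^\infty_xL^2_t}\lesssim N^{-1}\|\phi\|_{L^2}$ and Bernstein's inequality yield
\[
\|u_N\|_{L^\alpha(\R\times[-L,L])}\lesssim L^{1/\alpha}N^{\frac2{\alpha-1}-\frac3\alpha}\cdot N^{-\sigma}\|u_N\|_V .
\]
The first power of $N$ is negative because $\alpha>3$. Since $u_{\le1}\in L^\infty$, we obtain (v). $\qed$

\pf{Proposition \ref{emb}}
Let $\phi_0$ be the convolution kernel of $P_{\le1}$, and let $\phi_k$, $k\ge1$, be that of $P_{2^k}$. Let $\tilde\phi_k$ be the kernel of $P_{\le2^{k+1}}$, so that $\tilde\phi_k*\phi_k=\phi_k$. Define
\[
u^{k}(t)=\int\phi_k(s)(S_su)(t)\,ds,\qquad \Pi_j=\int\phi_j(s)D_s\,ds,\qquad c_k=2^{k\sigma}\|u^k\|_X .
\]
Then $u(t)=\sum_ku^k(t)$ in $\dot H^{s_\alpha}$. The operators $S_s$ are uniformly bounded on $X$, we have $\int\phi_k=0$ for $k\ge1$, and $\sum_k4^{k\sigma}|\phi_k(s)|\lesssim|s|^{-1-2\sigma}$. Therefore
\begin{equation}\label{ck}
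\sum_kc_k^2\lesssim\|u\|_Y^2 .
\end{equation}
By Lemma \ref{mellin}, we may identify $\dot H^{s_\alpha}$ with $L^2(\R)$ in such a way that $D_s$ is a translation and $\Pi_j$ is a Littlewood-Paley projection. Below, $\|\cdot\|$ is the norm of $\dot H^{s_\alpha}$, and $f^k$ is the profile of $u^k$.

{\bf Step 1.} We claim that
\begin{equation}\label{Pij}
\sup_t\|\Pi_jf^k(t)\|\lesssim\min(1,2^{(k-j)/2})\|u^k\|_X .
\end{equation}
We may assume $j\ge k+5$. Fix $t$ and put $h(s)=f^k(e^{3s}t)$, so that $\|h\|_{V^2(\dot H^{s_\alpha})}\lesssim\|u^k\|_X$. Since $u^k=\int\tilde\phi_k(s)S_su^kds$,
\[
\Pi_jf^k(t)=\int\tilde\phi_k(s)D_s\Pi_jh(s)\,ds .
\]
For each $s'$, the Fourier transform of $s\mapsto\tilde\phi_k(s)\tilde\phi_{j-5}(s-s')$ is supported in $[-2^{j-2},2^{j-2}]$, where $\hat\phi_j$ vanishes. Hence the last integral is unchanged when $h$ is replaced by $h-\tilde\phi_{j-5}*h$. The Cauchy-Schwarz inequality and Lemma \ref{Vp} (ii) bound it by $C2^{k/2}2^{-j/2}\|u^k\|_X$. This proves \eqref{Pij}.

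Since $0<\sigma<1/2$, \eqref{ck} and \eqref{Pij} imply
\[
\sum_j4^{j\sigma}\sup_t\|\Pi_jf(t)\|^2\lesssim\|u\|_Y^2 .
\]
Each $\Pi_jf$ is continuous and of finite $2$-variation, so it has limits at $\pm\infty$. By Lemma \ref{mellin}, all the assertions on $f$ follow.

{\bf Step 2.} For $0<\theta<1/2$ let $1/p(\theta)=1/4+\theta/2$. Note that $p(\sigma)=\alpha-1$. We show
\begin{equation}\label{ptheta}
\|P_1u^k\|_{L^{p(\theta)}_tL^\infty_x}\lesssim2^{k\theta}\|u^k\|_X .
\end{equation}
Normalize $\|u^k\|_X=1$. Put $b_j=\min(1,2^{(k-j)/2})$ and
\[
m_j(t)=\|e^{-t\pt_x^3}P_1\Pi_jf^k(t)\|_{L^\infty_x}.
\]
The function $\Pi_jf^k$ is bounded in $V^2$, so \eqref{Pij} shows that its $V^3$ norm is $O(b_j^{1/3})$. By the $L^4_tL^\infty_x$ Strichartz estimate \cite{KPV1} and Lemma \ref{Vp} (i), $\|m_j\|_{L^4}\lesssim b_j^{1/3}$. On the other hand, the dispersive estimate at frequency one and \eqref{L1} give $m_j(t)\lesssim|t|^{-1/2}2^{j/2}b_j$. We use the first bound for $|t|\le T$ and the second for $|t|\ge T$, and optimize in $T$. The result is
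\[
\|m_j\|_{L^{p(\theta)}}\lesssim b_j^{(1-2\theta)/3}(2^{j/2}b_j)^{2\theta}.
\]
The right hand side is $2^{j\theta}$ for $j\le k$, and $2^{k\theta}2^{(k-j)(1-2\theta)/6}$ for $j\ge k$. Summation in $j$ gives \eqref{ptheta}.

{\bf Step 3.} We apply \eqref{ptheta} with $\theta=\sigma\pm\eps$ for a small $\eps>0$; its right hand side becomes $2^{\pm k\eps}c_k$. By the $J$-method of real interpolation \cite[Chapters 3 and 5]{BL} and
\[
(L^{p(\sigma-\eps)},L^{p(\sigma+\eps)})_{1/2,2}=L^{\alpha-1,2}\subset L^{\alpha-1},
\]
the norm of $\sum_{k\ge n}P_1u^k$ in $L^{\alpha-1}_tL^\infty_x$ is at most $C(\sum_{k\ge n}c_k^2)^{1/2}$. Dyadic scalings do not change $c_k$. Hence
\[
R_\R\Big(\sum_{k\ge n}u^k\Big)\lesssim\Big(\sum_{k\ge n}c_k^2\Big)^{1/2},\qquad n\ge0 .
\]
This proves \eqref{eq:emb}. It also reduces the assertion on short intervals to a single $u^k$. Rescale $P_Ku^k$ to frequency one by \eqref{scal}. Its $L^4_tL^\infty_x$ norm is $O(K^{-\sigma}\|P_Ku^k\|_V)$, which tends to $0$ as $K\to\infty$, and its $L^{p(\sigma+\eps)}_tL^\infty_x$ norm is bounded. So the contribution of large $K$ to $R_\R(u^k)$ is small. The contribution of any $K$ to $R_I(u^k)$ is $O((K^3|I|)^{\sigma/2}\|u^k\|_X)$ by H\"older's inequality in time. This completes the proof. $\qed$

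\section{Nonlinear estimates}

For $u\in X$ and a function $\eta(t)$, let $\cI_\eta(u)$ denote the solution $w\in C(\R;\dot H^{s_\alpha})$ of
\[
\cL w=\eta\,\pt_xG(u),\qquad w(0)=0 ,
\]
which is unique if it exists. The main estimate of this section is as follows.

\begin{proposition}\label{lip}
Let $\eta$ be right continuous, of bounded variation, and zero outside an interval $I$. Let $u,v\in X$, and if $\mu\ne0$ assume $R_I(u)+R_I(v)<\infty$. Then $\cI_\eta(u),\cI_\eta(v)$ exist and belong to $X$. For $\eps>0$, the inequality
\begin{equation}\label{eq:lip}
\|\cI_\eta(u)-\cI_\eta(v)\|_X\le C\|\eta\|_{BV}\Big(\eps^{\alpha-1}+|\mu|\big(R_I(u)+R_I(v)\big)^{\alpha-1}\Big)\|u-v\|_{X(I)}
\end{equation}
holds, with $C$ depending only on $G$, in each of the following cases:

\noindent(i) $\|u\|_X+\|v\|_X\le\eps$;

\noindent(ii) $\|u\|_X+\|v\|_X\le B$, $\ \|u_K\|_V+\|v_K\|_V\le\eps K^\sigma$ for all $K\ge N_0$, and $|I|$ is sufficiently small in terms of $B,N_0,\eps$.

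\noindent When $\mu=0$, the term containing $R_I$ is omitted.
\end{proposition}

Let us fix some exponents. The identity
\[
\sigma-\frac{4-\alpha}2=\frac{(\alpha-3)^2}{2(\alpha-1)}
\]
allows us to choose $\gamma$ and $\delta$ with
\[
\max\Big(0,\frac{4-\alpha}2\Big)<\gamma<\sigma,\qquad 0<\delta<\min\Big(\sigma-\gamma,\frac1{16}\Big).
\]
Define $q\in(2,3)$ by $3/q=1+\gamma$. Then $0<\frac12-\frac1q<\frac{\alpha-3}6$. So we can take $\rho>2$ so close to $2$ that
\begin{equation}\label{hol}
\frac{\alpha-3}{p_1}+\frac2\rho=1,\qquad \frac{\alpha-3}{p_2}+\frac1q+\frac1\rho=1
\end{equation}
hold with some finite $p_1>8$ and $p_2\ge6$. Finally, put
\[
c_N(u)=\sup_K\min\Big(\frac KN,\frac NK\Big)^\delta K^{-\sigma}\|u_K\|_V\le\|u\|_X .
\]
Proposition \ref{lip} will be deduced from the next estimate.

\begin{proposition}[trilinear estimate]\label{tri}
Let $M\le N$. Let $u,v,w\in V$ be real valued and vanish outside a bounded time interval $I$. Assume that the frequencies of $u$ are bounded, those of $v$ lie in $[M/2,2M]$, those of $w$ lie in $[N/2,2N]$, and $\|v\|_V,\|w\|_V\le1$. Then
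\begin{equation}\label{eq:tri}
\Big|\iint g(u)vw\Big|\lesssim\frac1N\Big(\frac NM\Big)^\gamma\Big(c_N(u)^{\alpha-1}+|\mu|R_I(u)^{\alpha-1}\Big),
\end{equation}
and for $K\ge32N$,
\begin{equation}\label{eq:tail}
\Big|\iint\big(g(u)-g(u_{\le K})\big)vw\Big|\lesssim\frac1N\Big(\frac NM\Big)^\gamma\Big(\frac NK\Big)^{1/4}c_N(u)^{\alpha-1}.
\end{equation}
The constants depend only on $G$.
\end{proposition}

\subsection{Local approximation by plane waves}

We denote points of space-time by $y,z$, and measure the size of a function near $y$ by
\[
[F](y)=\Big(\int_{\R^2}|F(z)|^2\langle z-y\rangle^{-4}dz\Big)^{1/2}.
\]
For $p\ge2$, Minkowski's inequality gives
\begin{equation}\label{br1}
\|[F]\|_p\lesssim\|F\|_p,\qquad \|[F][H]\|_p\lesssim\sup_{h\in\R^2}\|F\,H(\cdot+h)\|_p .
\end{equation}
If $k$ ranges over a bounded subset of $\mathcal S(\R^2)$, then
\begin{equation}\label{br2}
[k*F]\lesssim[F],\qquad |k*F(z)|\lesssim\langle z-y\rangle^2[F](y).
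\end{equation}
In particular, if the spectrum of $F$ lies in a fixed compact set, these bounds hold for $F$ and its derivatives in place of $k*F$.

\begin{lemma}\label{plane}
Let $0\le a<b$, and let $J$ be a compact interval whose interior contains $[a^2,b^2]$. Let $\bu:\R^2\to\R^n$ have spectrum in $\{a\le|\xi|\le b,\ |\tau-\xi^3|\le1\}$, and let $\|\bu\|_V\lesssim1$. Put
\[
A=[\bu],\qquad E=[\cL\bu],\qquad d(y)=\min_{c\in\R}\,[\bu_{xx}+c\bu](y).
\]
(i) We have $\|Ad\|_\rho+\|E\|_2+\|A\|_{p_1}+\|A\|_\infty\lesssim1$.

\noindent(ii) For every $y$ there is $c\in J$ such that, for all $z$,
\[
|(\bu_{xx}+c\bu)(z)|+|(\bu_t-c\bu_x)(z)|\lesssim\langle z-y\rangle^2(d+E)(y).
\]
(iii) If $a>0$, then for every $y$ there is a plane wave
\[
\bU(t,x)=2\Re\big(\mathbf c\,e^{i(\xi_0x+\xi_0^3t)}\big),\qquad \xi_0\in[a/2,2b],\quad\mathbf c\in\C^n,
\]
such that $|\mathbf c|\lesssim A(y)$ and $|(\bu-\bU)(z)|\lesssim\langle z-y\rangle^3(d+E)(y)$.
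\end{lemma}

\pf{Lemma \ref{plane}}
The bounds on $A$ and $E$ follow from \eqref{br1}, Lemma \ref{Str} (i) and Lemma \ref{Vp} (ii). The quantity $(Ad)^2(y)$ is the Gram determinant of $\bu$ and $\bu_{xx}$ in $L^2(\langle z-y\rangle^{-4}dz)$. By Lagrange's identity it equals
\[
\frac12\sum_{i,j=1}^n\iint\frac{|u^i_{xx}(y+h)u^j(y+h')-u^i(y+h)u^j_{xx}(y+h')|^2}{\langle h\rangle^4\langle h'\rangle^4}\,dhdh' ,
\]
where $u^i$ are the components of $\bu$ and $h,h'\in\R^2$. We take the $L^{\rho/2}$ norm in $y$ and apply Lemma \ref{Str} (iii) to the translated functions. This proves (i).

Let $c$ be a minimizer in the definition of $d(y)$. If $c\notin J$, then on the spectrum of $\bu$ the symbol $(c-\xi^2)^{-1}$ agrees with a Schwartz function, with bounds independent of $c$. Then \eqref{br2} gives $A(y)\lesssim d(y)$. Since $[\bu_{xx}]\lesssim A$, we may in this case replace $c$ by any point of $J$. So there is always $c\in J$ with $[\bu_{xx}+c\bu](y)\lesssim d(y)$. Now (ii) follows from \eqref{br2} and
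\[
\bu_t-c\bu_x=\cL\bu-\pt_x(\bu_{xx}+c\bu).
\]

For (iii), use (ii) with $J=[a^2/4,4b^2]$ and put $\xi_0=\sqrt c$. Choose $\mathbf c$ so that $\bU=\bu$ and $\bU_x=\bu_x$ at $y$. We have $\bU_{xx}+c\bU=0$ and $\bU_t=c\bU_x$. Variation of constants and (ii) give the required bound on the line of constant time through $y$. Integration along the lines $x+ct=\text{const}$ extends it to all $z$. $\qed$

\vskip2mm
The next lemma treats the three interactions to which the bilinear estimates do not apply directly. Only the last one involves parity.

\begin{lemma}\label{osc}
Let $0<a<b$. Let $\bu:\R^2\to\R^n$ and $\zeta:\R^2\to\R$ vanish outside a bounded time interval, and let $\|\bu\|_V+\|\zeta\|_V\lesssim1$. Let $\Psi\in C^1(\R^n)$ be positively homogeneous of degree $\alpha$.

\noindent(i) If $\bu$ has frequencies in $[0,1/8]$ and $\zeta$ in $[1/2,2]$, then
\[
\Big|\iint\Psi(\bu)\zeta\Big|\lesssim\Gamma:=1+\Big(\sum_NN^{\frac12-\frac2\alpha}\big(\|\bu_N\|_V+\|\zeta_N\|_V\big)\Big)^\alpha .
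\]
(ii) If $\bu$ has frequencies in $[a,b]$ and $\zeta$ in $[K/2,2K]$, where $K\le a/8$, then
\[
\Big|\iint\Psi(\bu)\zeta\Big|\lesssim K^{-\gamma}.
\]
(iii) Let $\Phi\in C^2(\R^n)$ be odd and positively homogeneous of degree $\alpha+1$. If $\bu$ has frequencies in $[a,b]$, then $|\iint\Phi(\bu)|\lesssim1$.
\end{lemma}

\pf{Lemma \ref{osc}}
{\bf Step 1.} We begin with reductions common to the three cases. We have $\Gamma\lesssim K^{-\gamma}$ in case (ii), because $\gamma>(4-\alpha)/2$. In case (iii) we take $\zeta=0$, and $\Gamma\lesssim1$.

Let $\kappa>0$ be a small constant depending on $a$ and $b$. Let $Q$ be the multiplier with symbol $\varphi((\tau-\xi^3)/\kappa)$. It acts on profiles by convolution in time, so it is bounded on $V$. By Lemma \ref{Vp} (ii), $\|(1-Q)(\bu,\zeta)\|_2\lesssim1$. By Lemma \ref{Str} (i) with $p=2\alpha>6$, the $L^{2\alpha}$ norms of $(\bu,\zeta)$ and $Q(\bu,\zeta)$ are $O(\Gamma^{1/\alpha})$. So replacing $(\bu,\zeta)$ by $Q(\bu,\zeta)$ changes each integral by $O(\Gamma)$.

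We may therefore assume that $\bu,\zeta\in L^2\cap L^\infty$ have spectrum in $|\tau-\xi^3|\le2\kappa$, and we use the notation of Lemma \ref{plane}. By \eqref{hol} and Lemma \ref{plane} (i),
\begin{equation}\label{I1}
\int A^{\alpha-1}(d+E)^2dy\lesssim\|A\|_{p_1}^{\alpha-3}\|Ad\|_\rho^2+\|A\|_\infty^{\alpha-1}\|E\|_2^2\lesssim1 .
\end{equation}
In cases (i) and (ii), \eqref{br1} and Lemma \ref{Str} (ii) give $\|A[\zeta]\|_\rho\lesssim1$. Hence
\begin{equation}\label{I2}
\begin{aligned}
\int A^{\alpha-1}(d+E)[\zeta]\,dy
&\le\|A\|_{p_1}^{\alpha-3}\|Ad\|_\rho\|A[\zeta]\|_\rho\\
&\quad+\|A\|_{2\alpha}^{\alpha-1}\|[\zeta]\|_{2\alpha}\|E\|_2\lesssim\Gamma .
\end{aligned}
\end{equation}
Choose a real $\chi\in\mathcal S(\R^2)$ with $\int\chi=1$ and spectrum in the ball of radius $\kappa$. Put $\chi_y=\chi(\cdot-y)$. Then $\iint F=\int(\iint\chi_yF)dy$ for every integrable $F$.

{\bf Step 2.} We prove (i). Fix $y$ and take $c\in[-1/32,1/32]$ as in Lemma \ref{plane} (ii). On the spectrum of $\chi_y\zeta$ we have $|\tau-c\xi|\ge1/20$, if $\kappa$ is small. Hence $\chi_y\zeta=(\pt_t-c\pt_x)Z$, where $Z$ is the convolution of $\chi_y\zeta$ with a Schwartz function. By \eqref{br2}, $|Z(z)|\lesssim\langle z-y\rangle^{-20}[\zeta](y)$. Integration by parts gives
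\[
\Big|\iint\chi_y\Psi(\bu)\zeta\Big|=\Big|\iint\nabla\Psi(\bu)\cdot(\bu_t-c\bu_x)Z\Big|\lesssim\big(A^{\alpha-1}(d+E)[\zeta]\big)(y).
\]
We conclude by \eqref{I2}.

{\bf Step 3.} We prove (ii). Let $P_+$ be a multiplier in $x$ whose symbol belongs to $C_0^\infty((0,\infty))$ and equals $1$ on $[a/2,2b]$. Put $\psi=P_+\bu$, so that $\bu=2\Re\psi$. For $\mathbf z\in\C^n$ write
\[
\Psi(2\Re\mathbf z)=\Psi_0(\mathbf z)+\Psi_1(\mathbf z),\qquad \Psi_0(\mathbf z)=\frac1{2\pi}\int_0^{2\pi}\Psi(2\Re e^{i\vartheta}\mathbf z)\,d\vartheta .
\]

Fix $y$ and take $\bU$ from Lemma \ref{plane} (iii). Then $P_+\bU=\mathbf c\,e^{i(\xi_0x+\xi_0^3t)}$, and $|(\psi-P_+\bU)(z)|\lesssim\langle z-y\rangle^3(d+E)(y)$. The function $\Psi_1(P_+\bU)$ is periodic in $x$ with mean zero, and its frequencies are at least $a/2$. So it is orthogonal to $\chi_y\zeta$. Subtracting it, we get
\[
\Big|\iint\chi_y\Psi_1(\psi)\zeta\Big|\lesssim\big(A^{\alpha-1}(d+E)[\zeta]\big)(y).
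\]
By \eqref{I2}, the contribution of $\Psi_1$ is $O(K^{-\gamma})$.

To estimate $\Psi_0$, let $\mathbf z,\mathbf z'\in\C^n$ have a real and non-negative inner product. Then, in the Hilbert-Schmidt norm,
\[
|\mathbf z\otimes\bar{\mathbf z}-\mathbf z'\otimes\bar{\mathbf z}'|^2\ge\tfrac12|\mathbf z-\mathbf z'|^2|\mathbf z+\mathbf z'|^2\ge\tfrac12|\mathbf z-\mathbf z'|^2(|\mathbf z|^2+|\mathbf z'|^2).
\]
Both $\Psi_0(\mathbf z)$ and $\mathbf z\otimes\bar{\mathbf z}$ are invariant under $\mathbf z\mapsto e^{i\vartheta}\mathbf z$. It follows that
\[
|\Delta_h\Psi_0(\psi)|\lesssim B_h^{\alpha-2}|\Delta_h(\psi\otimes\bar\psi)|,\qquad B_h(t,x)=|\psi(t,x)|+|\psi(t,x+h)| .
\]
By \eqref{hol} and Lemma \ref{Str} (i), (ii), (iv),
\[
\iint|\Delta_h\Psi_0(\psi)||\zeta|\lesssim\|B_h\|_{p_2}^{\alpha-3}\|\Delta_h(\psi\otimes\bar\psi)\|_q\|B_h\zeta\|_\rho\lesssim|h|^\gamma .
\]
There is a fixed $k\in\mathcal S(\R)$ with $\int k=0$ such that $\zeta=Kk(K\cdot)*_x\zeta$. Therefore
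\[
\Big|\iint\Psi_0(\psi)\zeta\Big|=\Big|\int Kk(Kh)\iint\Delta_h\Psi_0(\psi)\,\zeta\,dxdt\,dh\Big|\lesssim K^{-\gamma}.
\]

{\bf Step 4.} We prove (iii). Fix $y$ and take $\bU$ from Lemma \ref{plane} (iii). Taylor's formula gives
\[
\Phi(\bu)=\{\Phi(\bU)-\nabla\Phi(\bU)\cdot\bU\}+\nabla\Phi(\bU)\cdot\bu+O\big((|\bu|+|\bU|)^{\alpha-1}|\bu-\bU|^2\big).
\]
A continuous function of $\bU$ has its spectrum at the points $(\tau,\xi)=m(\xi_0^3,\xi_0)$, $m\in\Z$. The term in braces is odd in $\bU$. So only odd $m$ occur in it, and it is orthogonal to $\chi_y$.

The function $\nabla\Phi$ is even, so only even $m$ occur in $\nabla\Phi(\bU)$. For $m=0$ we have $\xi=0$. For even $m\ne0$ we have
\[
|\tau-\xi^3|=|m-m^3|\xi_0^3\ge6(a/2)^3 .
\]
If $\kappa$ is small, none of these points lies in the spectrum of $\chi_y\bu$. Hence $\iint\chi_y\nabla\Phi(\bU)\cdot\bu=0$. Only the remainder is left, and
\[
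\Big|\iint\chi_y\Phi(\bu)\Big|\lesssim\big(A^{\alpha-1}(d+E)^2\big)(y).
\]
We conclude by \eqref{I1}. $\qed$

\subsection{Estimates on nonlinearity}

\pf{Proposition \ref{tri}}
By scaling and homogeneity we may assume $N=1$ and $c_1(u)=1$. Thus
\begin{equation}\label{env}
\|u_K\|_V\le K^\sigma\max(K,K^{-1})^\delta .
\end{equation}
We use the following consequence of \eqref{hol} and Lemma \ref{Str} (i), (ii). Let $z_0,\dots,z_4$ have frequencies $O(1)$ and $V$ norms $O(1)$. If each of the pairs $(z_1,z_2)$ and $(z_3,z_4)$ is separated in frequency as in Lemma \ref{Str} (ii), then
\begin{equation}\label{two}
\iint|z_0|^{\alpha-3}|z_1z_2||z_3z_4|\lesssim1 .
\end{equation}
Note also that $\frac12-\frac2\alpha+\sigma-\delta>0$. So by \eqref{env} the low frequencies of $u$ contribute $O(1)$ to the sum which defines $\Gamma$.

{\bf Step 1.} We prove \eqref{eq:tail}. For $K\ge64$ we claim that
\begin{equation}\label{step1}
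\Big|\iint\big(g(u_{\le K})-g(u_{\le K/2})\big)vw\Big|\lesssim K^{-1+\delta(\alpha-1)}(K/M)^\gamma .
\end{equation}
The right hand side is at most $K^{-1/4}M^{-\gamma}$, so \eqref{eq:tail} follows by summation.

To prove \eqref{step1}, we rescale the frequency $K$ to $1$. We use \eqref{scal} for $u$, and the scaling which preserves $V$ for $v$ and $w$. We also divide $u$ by $K^\delta$. This produces the factor $K^{-1+\delta(\alpha-1)}$. The new $u$ satisfies \eqref{env}, while $v$ and $w$ now have frequencies of size $M/K$ and $1/K$. Put
\[
u^l=u_{\le1/16},\qquad u'=u_{\le1}-u^l,\qquad u''=u_{\le1/2}-u^l .
\]
Then
\[
g(u_{\le1})-g(u_{\le1/2})=g'(u^l)u_1+O\big((|u^l|+|u'|+|u''|)^{\alpha-3}(|u'|^2+|u''|^2)\big).
\]
The frequencies of $u',u''$ lie in $[1/16,2]$ and those of $v,w$ in $[0,1/32]$. So \eqref{two} handles the remainder. To the main term we apply Lemma \ref{osc} (i) with $\bu=(u^l,v,w)$, $\Psi(\bu)=g'(u^l)vw$ and $\zeta=u_1$. Here $\Gamma\lesssim(K/M)^\gamma$, and \eqref{step1} follows.

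We return to the original normalization. It remains to estimate $\iint g(u_{\le32})vw$.

{\bf Step 2.} Suppose $M\le2^{-7}$. Put $u^l=u_{\le1/16}$ and $u^h=u_{\le32}-u^l$. Since $g\in C^2$ and $g(0)=0$,
\[
g(u_{\le32})=g(u^l)+g(u^h)+O\big((|u^l|+|u^h|)^{\alpha-3}|u^l||u^h|\big).
\]
For the remainder we use \eqref{two} with the pairs $(w,u^l)$ and $(u^h,v)$. The integral of $g(u^l)v\cdot w$ is $O(M^{-\gamma})$ by Lemma \ref{osc} (i), with $\bu=(u^l,v)$ and $\zeta=w$. The integral of $g(u^h)w\cdot v$ is $O(M^{-\gamma})$ by Lemma \ref{osc} (ii), with $\bu=(u^h,w)$, $\zeta=v$ and $a=1/16$.

{\bf Step 3.} Suppose $2^{-6}\le M\le1$. Put
\[
u^l=u_{\le2^{-12}},\qquad u^m=u_{\le2^{-9}}-u^l,\qquad u^h=u_{\le32}-u_{\le2^{-9}} .
\]
Then
\[
g(u_{\le32})=g(u^m+u^h)+g'(u^h)u^l+O\big((|u^l|+|u^m|+|u^h|)^{\alpha-3}(|u^l|+|u^m|)|u^l|\big).
\]
The frequencies of $u^l,u^m$ lie in $[0,2^{-8}]$ and those of $v,w$ in $[2^{-7},2]$. So \eqref{two} handles the remainder. For the second term we use Lemma \ref{osc} (ii) with $\bu=(u^h,v,w)$ and $a=2^{-9}$:
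\[
\Big|\iint g'(u^h)vw\,u^l\Big|\lesssim\sum_{K\le2^{-12}}K^{-\gamma}\|u_K\|_V\le\sum_{K\le1}K^{\sigma-\delta-\gamma}\lesssim1 .
\]
Finally, let $\tilde u=u^m+u^h$, which is the sum of a fixed number of dyadic pieces. We have
\[
g(\tilde u)vw=\alpha\nu|\tilde u|^{\alpha-2}\tilde u\,vw+\alpha\mu|\tilde u|^{\alpha-1}vw .
\]
The first term is an odd $C^2$ function of $(\tilde u,v,w)$, so its integral is $O(1)$ by Lemma \ref{osc} (iii). The integral of the second is at most
\[
C|\mu|\,\|\tilde u\|_{L^{\alpha-1}_t(I;L^\infty_x)}^{\alpha-1}\|v\|_{L^\infty_tL^2_x}\|w\|_{L^\infty_tL^2_x}\lesssim|\mu|R_I(u)^{\alpha-1}.
\]
This proves \eqref{eq:tri}. $\qed$

\pf{Proposition \ref{lip}}
Assume first that $u$ and $v$ have bounded frequencies. Then $G(u),G(v)\in C(\R;H^1)$, and $\cI_\eta$ is given by Duhamel's formula. Let $z\in X$ agree with $u-v$ on $I$, and put $u^\theta=\theta u+(1-\theta)v$. On $I$ we have
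\[
G(u)-G(v)=\sum_{K}\int_0^1g(u^\theta)z_K\,d\theta .
\]
We estimate the piece of frequency $K'$ of $\cI_\eta(u)-\cI_\eta(v)$ by Lemma \ref{Vp} (iii). This leads to the integrals $\iint g(u^\theta)z_K\cdot\eta\,\pt_xw_{K'}$, where $\|\eta\,\pt_xw_{K'}\|_V\lesssim K'\|\eta\|_{BV}$. We may cut off all three functions to a bounded subinterval of $I$. Put $N=\max(K,K')$ and $M=\min(K,K')$, and let $\Lambda$ be the expression in the large parentheses in \eqref{eq:lip}. We claim that
\begin{equation}\label{claim}
\Big|\iint g(u^\theta)z_K\,\eta\,\pt_xw_{K'}\Big|\lesssim\Lambda\|\eta\|_{BV}\frac{K'}N\Big(\frac NM\Big)^\gamma\|z_K\|_V .
\end{equation}

In case (i) this is \eqref{eq:tri}. In case (ii), choose $N_1\ge N_0$ with $(N_0/N_1)^\delta B\le\eps$. For $N\ge N_1$ we have $c_N(u^\theta)\le\eps$, and \eqref{eq:tri} applies again. For $N<N_1$, choose $N_2\ge32N_1$ with $(N_1/N_2)^{1/4}B^{\alpha-1}\le\eps^{\alpha-1}$. By \eqref{eq:tail} we may replace $u^\theta$ by $u^\theta_{\le N_2}$. Bernstein's inequality gives $\|g(u^\theta_{\le N_2})\|_\infty\lesssim B^{\alpha-1}N_2^2$. So \eqref{claim} holds provided $|I|B^{\alpha-1}N_2^2N_1\le\eps^{\alpha-1}$.

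Since $\gamma<\sigma<1/2$,
\[
\Big(\frac K{K'}\Big)^\sigma\frac{K'}N\Big(\frac NM\Big)^\gamma\le\Big(\frac MN\Big)^{\sigma-\gamma}.
\]
Hence \eqref{claim} and Young's inequality give \eqref{eq:lip}.

In the general case, $u_{\le N}\to u$ in $X$ and $R_I(u_{\le N})\lesssim R_I(u)$. By case (i), in which $\eps$ need not be small, $\cI_\eta(u_{\le N})$ converges in $X$. By Lemma \ref{Str} (v), $G(u_{\le N})\to G(u)$ in $L^1_{\rm loc}$. So the limit is $\cI_\eta(u)$, and \eqref{eq:lip} passes to the limit. $\qed$

\section{Proof of main theorems}

\subsection{Well-posedness and scattering}

We treat Theorems \ref{thm:w} and \ref{thm:s} together. Let $W=Y$ in the first case, and $W=X$ in the second, where $\mu=0$.

\begin{lemma}\label{near}
Let $\ell^*\in W$ and $\lambda>0$. There are $r,T>0$ such that
\[
\|\cI_\eta(u)-\cI_\eta(v)\|_X\le\lambda\|\eta\|_{BV}\|u-v\|_X
\]
whenever $\eta$ vanishes outside an interval of length $T$, and each of $u,v$ is either $0$ or of the form $S_sw$ with $|s|\le1$ and $\|w-\ell^*\|_W\le r$. If $\ell^*=0$, one can take $T=\infty$.
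\end{lemma}

\pf{Lemma \ref{near}}
For such a function $u$ we have $\|u\|_X\lesssim\|\ell^*\|_X+r$. We also have $K^{-\sigma}\|u_K\|_V\lesssim r$ for $K\ge N_0(\ell^*,r)$. If $W=Y$, Proposition \ref{emb} shows that $R_I(u)\lesssim r$ for all sufficiently short $I$, and for all $I$ if $\ell^*=0$. Now apply Proposition \ref{lip} (ii), or Proposition \ref{lip} (i) if $\ell^*=0$, and take $r$ small. $\qed$

\pf{Theorems \ref{thm:w} and \ref{thm:s}}
We describe the case $W=Y$. For $W=X$ one simply deletes every condition which involves $S_s$.

{\bf Step 1.} We construct solutions for all data $u_0$ near a given $u_0^*$. Put $\ell=e^{-t\pt_x^3}u_0$ and $\ell^*=e^{-t\pt_x^3}u_0^*$. Since $S_s\ell=e^{-t\pt_x^3}D_su_0$, Lemma \ref{mellin} gives $\|\ell\|_Y\sim\|u_0\|_{\dot H^{0,\sigma}}$.

Let $\lambda$ be a small absolute constant, and take $r,T$ from Lemma \ref{near}. Put $\eta(t)=\varphi(100t/T)$, with $\eta\equiv1$ if $u_0^*=0$. For $|s|\le1$, the function $\eta_s(t)=\eta(e^{3s}t)$ is supported in $[-T/2,T/2]$, and
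\[
\|\eta_s\|_{BV}\lesssim1,\qquad \|\eta_s-\eta\|_{BV}\lesssim|s| .
\]
Suppose $\|\ell-\ell^*\|_Y\le\eps$. Put $\omega(s)=\|S_s\ell-\ell\|_X+|s|(\|\ell\|_X+\eps)$ and
\[
Z=\{u\in X:\ \|u-\ell\|_X\le\eps,\ \ \|S_su-u\|_X\le2\omega(s)\text{ for }|s|\le1\}.
\]
This is a closed subset of $X$ which contains $\ell$. For $u\in Z$,
\[
\|u-\ell\|_Y^2\le\eps^2+\int_{-1}^1\min\big(C\eps,3\omega(s)\big)^2\frac{ds}{|s|^{1+2\sigma}} .
\]
By dominated convergence and $\|\ell-\ell^*\|_Y\le\eps$, this tends to $0$ with $\eps$, uniformly in $\ell$. We fix $\eps$ so small that $\|u-\ell^*\|_Y\le r$ on $Z$. If $u_0^*\ne0$, we then decrease $T$ so that $\|\cI_\eta(\ell^*)\|_X\le\eps/2$. This is possible by Lemma \ref{near} with a smaller $\lambda$.

Let $\mathcal T(u)=\ell+\cI_\eta(u)$. For $u,v\in Z$, Lemma \ref{near} gives
\[
\|\mathcal T(u)-\mathcal T(v)\|_X\le C\lambda\|u-v\|_X,\qquad \|\mathcal T(u)-\ell\|_X\le\frac\eps2+C\lambda\eps .
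\]
The scale invariance of the equation means that $S_s\cI_\eta(u)=\cI_{\eta_s}(S_su)$. Hence
\[
S_s\mathcal T(u)-\mathcal T(u)=(S_s\ell-\ell)+\{\cI_{\eta_s}(S_su)-\cI_{\eta_s}(u)\}+\cI_{\eta_s-\eta}(u).
\]
By Lemma \ref{near}, the norm of this function in $X$ is at most $(1+C\lambda)\omega(s)$. So $\mathcal T$ is a contraction of $Z$ if $\lambda$ is small. Its fixed point $u\in Y$ solves \eqref{gKdV} on the interval where $\eta=1$.

If $u_0^*=0$, this interval is $\R$. We may then take $\eps=\|\ell\|_Y$, which gives $\|u\|_Y\lesssim\|\ell\|_Y$. The assertions on the profile, including scattering, follow from Proposition \ref{emb}. When $W=X$, they follow from the fact that the profile has finite $2$-variation in $\dot H^{s_\alpha}$.

{\bf Step 2.} We prove continuous dependence. Let $u,u^n$ be the fixed points which correspond to $\ell,\ell^n$. By Lemma \ref{near}, $\|u^n-u\|_X\le2\|\ell^n-\ell\|_X$. This is the Lipschitz bound of Theorem \ref{thm:s}. If $\ell^n\to\ell$ in $Y$, then $\omega^n\to\omega$ in $L^2([-1,1],|s|^{-1-2\sigma}ds)$, and
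\[
\|(S_s-1)(u^n-u)\|_X\le\min\big(C\|u^n-u\|_X,\ 2\omega^n(s)+2\omega(s)\big).
\]
Hence $u^n\to u$ in $Y$. By \eqref{eq:emb}, the profiles converge in $\dot H^{0,\sigma}$ uniformly in time. In particular the asymptotic states converge.

{\bf Step 3.} We prove uniqueness. Let $u,v\in W$ solve the equation on $I=[t_0,t_0+\tau)$, where $t_0\ge0$, and let $u(t_0)=v(t_0)$. Then $u-v=\cI_{\mathbf 1_I}(u)-\cI_{\mathbf 1_I}(v)$ on $I$. By Proposition \ref{lip} (ii), together with Proposition \ref{emb} if $\mu\ne0$, we have $\|u-v\|_{X(I)}\le\frac12\|u-v\|_{X(I)}$ when $\tau$ is small. So $u=v$ on $I$. Iterating this, and arguing in the same way for negative times, we obtain uniqueness. $\qed$

\subsection{Necessity of the assumptions}

The proof of Theorem \ref{thm:ill} follows the strategy of Christ-Colliander-Tao \cite{CCT}. We approximate high frequency solutions by solutions of a Schr\"odinger equation, whose phases separate.

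\pf{Theorem \ref{thm:ill}}
Let $0<m\le1$ and let $h>0$ be small. Put
\[
A=mh^{1/2},\qquad \theta=A^{\alpha-1},\qquad \epsilon=h^2/\theta .
\]
Note that $\theta\le A^2\le h$, so $h\le\epsilon$. Fix $B>0$ and $\psi_0\ne0$ with $\hat\psi_0\in C_0^\infty(\R)$. In Steps 1 and 2 we let $\epsilon\to0$, and the constants may depend on $B$ and $\psi_0$.

{\bf Step 1.} We construct an approximate solution. For $z\in\C$, expand
\[
G(\Re z)=|z|^\alpha\sum_{k\ge0}g_k\cos(k\arg z),\qquad g_1=\frac\mu\pi\int_0^{2\pi}|\cos\vartheta|^{\alpha+1}d\vartheta\ne0 .
\]
Put $H(z)=|z|^\alpha\sum_{k\ne1}(1-k^2)^{-1}g_k\cos(k\arg z)$, and let $\Omega$ denote differentiation with respect to $\arg z$. Then
\begin{equation}\label{H}
(1+\Omega^2)H=G(\Re z)-g_1|z|^{\alpha-1}\Re z ,
\end{equation}
and $H\in C^3(\C)$ because $\alpha>3$. Let $\psi(\tau,y)$ solve
\[
\psi_\tau+3i\epsilon\psi_{yy}=ig_1|\psi|^{\alpha-1}\psi,\qquad \psi(0)=\psi_0 .
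\]
The nonlinearity is of class $C^3$. The function
\[
\psi^0(\tau)=\psi_0\exp(ig_1\tau|\psi_0|^{\alpha-1})
\]
is bounded in $H^3$ on $[0,B]$, so it solves this equation up to an error $O(\epsilon)$ in $H^1$. By Gronwall's inequality, $\psi$ exists on $[0,B]$ and $\|\psi-\psi^0\|_{H^1}\lesssim\epsilon$ there. Moser's inequality then bounds $\psi$ in $H^3$, and $\psi_\tau$ in $H^1$, uniformly in $\epsilon$. Define
\[
U=A\Re z+A\theta H(z),\qquad z=\psi\big(\theta t,h(x+3t)\big)e^{i(x+t)},\qquad 0\le t\le B/\theta .
\]
Direct calculation gives, with errors measured in $L^2(dy)$,
\begin{align*}
\cL\Re z&=\theta\Re(ig_1|z|^{\alpha-1}z)+O(h^3),\\
\cL H(z)&=(\Omega+\Omega^3)H(z)+O(h),\\
\pt_xG(U)&=A\theta\{\Omega\,G(\Re z)+O(h)\}.
\end{align*}
Since $h^3=\epsilon\theta h$, it follows from \eqref{H} that $\mathcal E=\cL U-\pt_xG(U)$ satisfies $\|\mathcal E(t)\|_{L^2_x}\lesssim m\theta h$. We also have $\|U\|_{W^{1,\infty}_x}\lesssim A$ and $\|U\|_{H^2_x}\lesssim m$.

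{\bf Step 2.} Let $u$ be the solution with data $A\Re(\psi_0(hx)e^{ix})$, and put $w=u-U$. We show that
\begin{equation}\label{appr}
\|w(t)\|_{L^2}\lesssim mh,\qquad 0\le t\le B/\theta .
\end{equation}
Initially $\|w\|_{L^2}\lesssim m\theta$ and $\|w\|_{L^\infty}\lesssim A\theta$. As long as $\|w\|_{L^\infty}\le A$,
\begin{align*}
\frac12\frac d{dt}\|w\|_{L^2}^2&=\int\{G(U+w)-G(U)-g(U)w\}U_x\,dx-\int\mathcal Ew\,dx\\
&\lesssim\theta\|w\|_{L^2}^2+m\theta h\|w\|_{L^2},
\end{align*}
and \eqref{appr} follows. On the same time interval the potential energy of $u$ is $O(\theta m^2)$. The conservation of the energy of $u$ and of the mass of $\psi$ shows that $\|u_x\|_{L^2}^2$ and $\|U_x\|_{L^2}^2$ are both equal to $m^2(\frac12\|\psi_0\|_{L^2}^2+o(1))$. Moreover, $\int w_xU_x=-\int wU_{xx}=O(m^2h)$. Hence $\|w_x\|_{L^2}=o(m)$, and
\[
\|w\|_{L^\infty}^2\le\|w\|_{L^2}\|w_x\|_{L^2}=o(m^2h)=o(A^2).
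\]
A continuity argument proves \eqref{appr} on the whole interval.

{\bf Step 3.} Take $B=n$. Let $u$ and $v$ be the solutions which correspond to $\psi_0$ and $(1+1/n)\psi_0$. Their data have frequencies in $[1/2,2]$, have $L^2$ norms $O(m)$, and differ by $O(m/n)$ in $L^2$. As $n\to\infty$, the $L^2$ distance between the two functions $\psi^0(n)$ tends to
\[
\big\|\psi_0\big(\exp(ig_1(\alpha-1)|\psi_0|^{\alpha-1})-1\big)\big\|_{L^2}>0 .
\]
Let $n$ be large, and let $\epsilon$ be small depending on $n$. By \eqref{appr} and the $H^3$ bound on $\psi$, the part of $(u-v)(n/\theta)$ with frequencies in $[1/2,2]$ has $L^2$ norm at least $cm$, where $c>0$ does not depend on $n$.

We now apply $S_{\log N}$ to $u$ and $v$, with the parameters
\[
m=rN^{-s-\sigma},\qquad \theta=N^{-3+\beta},\qquad h=\theta^{\sigma+1/2}m^{-2},
\]
where $0<\beta<1$ and $s<(1-\beta)\sigma/2$. Then $m\le1$, and
\[
\epsilon=r^{-4}N^{4s-2(1-\beta)\sigma}\to0\qquad(N\to\infty).
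\]
A function with frequencies in $[1/2,2]$ and $L^2$ norm $m$ is mapped to one whose norm in $\mathcal H$ is comparable to $r$. The time $n/\theta$ is mapped to $nN^{-\beta}$. Choosing $N=N_n$ sufficiently large, we obtain the theorem. $\qed$

\pf{Proposition \ref{prop:no}}
Let $f$ be the profile of $u$. Since $\pt_t\hat f=i\xi e^{-it\xi^3}\widehat{G(u)}$ and $G(u)\in L^1_x$, the number $m=\int f(t)dx$ is independent of $t$. Put $u^\lambda(t,x)=\lambda u(\lambda^3t,\lambda x)$. Its profile $f^\lambda$ satisfies $\hat f^\lambda(t,\xi)=\hat f(\lambda^3t,\xi/\lambda)$, and $\cL u^\lambda=\lambda^{3-\alpha}\pt_xG(u^\lambda)$. Hence, for $\phi\in\mathcal S(\R)$ and $1\le t_1\le2$,
\begin{equation}\label{blow}
\int\big(f^\lambda(t_1)-f^\lambda(1)\big)\phi\,dx=-\lambda^{3-\alpha}\int_1^{t_1}\!\!\int G(u^\lambda)\,\pt_xe^{-t\pt_x^3}\phi\,dxdt .
\end{equation}
The function $\hat f(\lambda^3t_1)-\hat f(\lambda^3)$ vanishes at $\xi=0$ and tends to $0$ in $H^1$ as $\lambda\to\infty$. So the left hand side of \eqref{blow} is $o(\lambda^{-1/2})$.

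Let $\mathcal A(t,x)$ be the fundamental solution of the Airy equation. It is bounded and continuous on $[1,2]\times\R$. Since $f(t)$ converges in $L^1$, $u^\lambda$ converges to $m\mathcal A$ pointwise and boundedly on that set. As $\lambda^{3-\alpha}\ge\lambda^{-1/2}$, it follows from \eqref{blow} that
\[
\int_1^{t_1}\!\!\int G(m\mathcal A)\,\pt_xe^{-t\pt_x^3}\phi\,dxdt=0 .
\]
Differentiating at $t_1=1$, we find that $G(m\mathcal A(1,\cdot))$ is constant. The Airy function takes both signs and $G\not\equiv0$. Therefore $m=0$. $\qed$

\appendix

\section{The weighted space and the scaling group}

For a real valued $f\in\dot H^{s_\alpha}$ put
\[
F(r)=e^{(\frac12-\sigma)r}\hat f(e^r),\qquad r\in\R .
\]
Then $\|f\|_{\dot H^{s_\alpha}}=\sqrt2\,\|F\|_{L^2}$, and $D_sf$ corresponds to $F(\cdot-s)$. Hence the operator $\Pi_j$ of Section 2 corresponds to $F\mapsto\phi_j*F$.

\begin{lemma}\label{mellin}
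We have
\[
\|f\|_{\dot H^{0,\sigma}}^2\sim\|f\|_{\dot H^{s_\alpha}}^2+\int_{-1}^1\|D_sf-f\|_{\dot H^{s_\alpha}}^2\frac{ds}{|s|^{1+2\sigma}}\sim\sum_{j\ge0}4^{j\sigma}\|\Pi_jf\|_{\dot H^{s_\alpha}}^2
\]
and
\begin{equation}\label{L1}
\|P_1\Pi_jf\|_{L^1}\lesssim2^{j/2}\|\Pi_jf\|_{\dot H^{s_\alpha}} .
\end{equation}
\end{lemma}

\pf{Lemma \ref{mellin}}
The second and third quantities are both equivalent to $\|F\|_{H^\sigma}^2$. The first is $\|\hat f\|_{\dot H^\sigma}^2$, which is a constant multiple of
\[
\iint\frac{|\hat f(\xi)-\hat f(\xi')|^2}{|\xi-\xi'|^{1+2\sigma}}\,d\xi d\xi' .
\]
Since $0<\sigma<1/2$, Hardy's inequality gives $\|f\|_{\dot H^{s_\alpha}}\lesssim\|f\|_{\dot H^{0,\sigma}}$. The region $\xi'/\xi\notin[e^{-1},e]$ contributes $O(\|f\|_{\dot H^{s_\alpha}}^2)$ to the double integral. In the remaining region we put $\xi'=e^{-s}\xi$ and obtain a quantity comparable to
\[
\int_{-1}^1\big\||\xi|^{-\sigma}\big(\hat f(e^{-s}\xi)-\hat f(\xi)\big)\big\|_{L^2}^2\frac{ds}{|s|^{1+2\sigma}} .
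\]
As $\widehat{D_sf}(\xi)=e^{(\sigma-1/2)s}\hat f(e^{-s}\xi)$ and $e^{(\sigma-1/2)s}=1+O(s)$, the first equivalence follows.

For \eqref{L1}, let $\psi=P_1\Pi_jf$. Its Fourier transform is supported in $1/2\le|\xi|\le2$. By Bernstein's inequality for $\phi_j*F$, we have $\|\pt_\xi^k\hat\psi\|_{L^2}\lesssim2^{jk}\|\Pi_jf\|_{\dot H^{s_\alpha}}$ for $k=0,1$. It remains to use $\|\psi\|_{L^1}^2\lesssim\|\psi\|_{L^2}\|x\psi\|_{L^2}$. $\qed$

\end{document}
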